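\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tr}{\mathcal T}
\newcommand{\cl}{\mathcal N}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Homeo}{\operatorname{Homeo}}
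\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\inte}{\operatorname{int}}

\title{First integrals and bounded deviations for minimal laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a homeomorphism of a closed hyperbolic surface, homotopic to the identity, with a minimal non-closed class of ergodic measures. We prove that the canonical lift of $f$ has a continuous first integral, with values in the real tree dual to the lamination of the class. Nothing is assumed about fixed points, recurrence or regularity. We deduce that the deviations from the lamination are locally bounded away from the boundary of the essential part of the fixed point set, and we show that this exceptional set cannot be reduced. This strengthens the transverse bounded deviation theorems of Guihéneuf and Tal. On the torus, if the rotation set is a segment of irrational slope containing a rational point, the transverse deviation is a continuous coboundary.
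\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rotation set of a torus homeomorphism describes the displacement of orbits up to sublinear errors, and bounded deviation theorems assert that these errors are bounded. For a segment of irrational slope with a rational endpoint, such theorems are due to Silva Salomão and Tal \cite{SST} in the orthogonal direction, and to Liu and Tal \cite{LT} in the direction opposite to the segment.

In higher genus, the irrational direction is replaced by a minimal geodesic lamination $\Lambda$, made of the tracking geodesics of García-Sassi, Guihéneuf and Lessa \cite{GGL}. Guihéneuf and Tal \cite{GT2} proved that $\Lambda$ is orientable and that orbits cannot travel far backwards along it. They also obtained two results in the transverse direction. The first \cite[Theorem B]{GT2} holds for every homeomorphism, and compares the complementary components of an auxiliary graph. The second \cite[Theorem D]{GT2} states that no orbit crosses a large neighbourhood of a typical tracking geodesic. It requires the set of contractible fixed points to be inessential, and they point out that it fails without this hypothesis.

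For an area-preserving flow, transverse boundedness has a simple cause: the flow preserves the primitives of a closed $1$-form. We show that every homeomorphism with a minimal non-closed class has a conserved quantity of this kind. We then use it to locate the points near which deviations can be unbounded.

\subsection{Main results}

Let $S$ be a closed connected orientable hyperbolic surface, $\wt S$ its universal cover and $\G$ the deck group. Let $f\in\Homeo_0(S)$ be a homeomorphism homotopic to the identity, and $\wt f$ its lift commuting with $\G$. Let $\cl$ be a minimal non-closed class of ergodic measures of $f$ (Subsection~\ref{SecTrack}), $\Lambda$ its lamination and $\wt\Lambda$ the lift of $\Lambda$.

A \emph{gap} is a component of $\wt S\setminus\wt\Lambda$. A geodesic of $\wt\Lambda$ is \emph{regular} if it bounds no gap. Fix a nonzero transverse invariant measure $m$ on $\Lambda$, and let $\pi:\wt S\to\Tr$ be the projection to the dual real tree. The fibres of $\pi$ are the regular geodesics and the closures of the gaps, and $d_\Tr(\pi(\wt x),\pi(\wt y))$ is the measure of the geodesic segment $[\wt x,\wt y]$.

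\subsubsection*{Existence of a first integral}

\begin{theo}\label{ThA}
There is a unique continuous $\G$-equivariant map $H:\wt S\to\Tr$ such that
\[H\circ\wt f=H\]
and such that $H^{-1}(\pi(P))$ is connected whenever $P$ is one of the two open sides of a regular geodesic. Moreover, writing $\Gamma_{\wt x}=\pi^{-1}(H(\wt x))$:
\begin{enumerate}[label=(\roman*)]
\item the sets $H^{-1}(\pi(P))$ are unbounded open topological discs;
\item for every $\mu\in\cl$ and $\mu$-a.e.\ $z$, the set $\Gamma_{\wt z}$ is the tracking geodesic of $\wt z$;
\item there is $M>0$ such that, for every $\wt x$, the shortest segment from $\wt x$ to $\Gamma_{\wt x}$ meets $\wt\Lambda$ only within distance $M$ of its endpoints.
\end{enumerate}
\end{theo}

The function $d_\Tr(\pi,H)$ is continuous and $\G$-invariant, hence bounded. So the transverse measure of $[\wt x,\wt f^n(\wt x)]$ is bounded independently of $\wt x$ and $n$. Here is the homological form of the theorem, where $\rho(\mu)\in H_1(S,\R)$ is the rotation vector and $\wedge$ the intersection form.

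\begin{corollary}\label{CorB}
Let $\mu$ belong to a minimal non-closed class. This is the case for any ergodic $\mu$ such that $\rho(\mu)$ is neither a real multiple of an integer class nor a limit of rotation vectors of periodic orbits. Then there is a continuous function $\Phi:\wt S\to\R$ such that
\[\Phi\circ\wt f=\Phi\qquad\text{and}\qquad \Phi\circ T=\Phi+\rho(\mu)\wedge[T]\quad\text{for all }T\in\G.\]
\end{corollary}

Equivalently, the integral along the isotopy of a closed $1$-form dual to $\rho(\mu)$ can be written $u\circ f-u$ with $u$ continuous on $S$. Boundedness of Birkhoff sums does not give this by itself: the Gottschalk--Hedlund theorem requires minimality, whereas $f$ has fixed points.

\subsubsection*{Bounded deviations transverse to the lamination}

Define the \emph{deviation} of $x\in S$ by $\delta(x)=d(\wt x,\Gamma_{\wt x})$. Let $Z(f)\subset S$ be the projection of the union of the unbounded connected components of $\Fix(\wt f)$. This compact set is the essential part of the set of contractible fixed points. We write $V_C(\cdot)$ for closed $C$-neighbourhoods.

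\begin{theo}\label{ThC}
For every neighbourhood $W$ of the boundary $\partial Z(f)$, there is $C>0$ such that $\delta\le C$ on $S\setminus W$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item if $n\in\Z$ and $x,f^n(x)\notin W$, there is no geodesic $\ell$ of $\wt\Lambda$ such that $\wt x$ and $\wt f^n(\wt x)$ lie in different components of $\wt S\setminus V_C(\ell)$;
\item for every $\mu\in\cl$ and $\mu$-a.e.\ $z$, the point $\wt f^n(\wt z)$ is within distance $C$ of the tracking geodesic of $\wt z$ whenever $f^n(z)\notin W$.
\end{enumerate}
If the set of contractible fixed points is inessential, or if all gaps are ideal polygons, then $Z(f)$ is empty and one can take $W=\emptyset$.
\end{theo}

In (i), nothing is asked of the orbit between the times $0$ and $n$. The case $W=\emptyset$ contains \cite[Theorem D]{GT2}, and \cite[Theorem B]{GT2} is recovered in Remark~\ref{RemGT}. The next statement shows that the exceptional set is needed in full, and that closed classes cannot be included.

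\begin{propo}\label{PropD}
\begin{enumerate}[label=(\roman*)]
\item Every $S$ carries a $C^\infty$ area-preserving diffeomorphism $f\in\Homeo_0(S)$ with a minimal non-closed class, such that $\partial Z(f)$ is a circle and $\delta$ is unbounded near each of its points.
\item In genus $2$, there is $f\in\Homeo_0(S)$ with exactly two contractible fixed points and a closed tracking geodesic $\gamma$, such that the tracking geodesic of no periodic orbit meets $\gamma$, while some orbit of $\wt f$ crosses $V_C(\wt\gamma)$ for every $C$, where $\wt\gamma$ is a lift of $\gamma$.
\end{enumerate}
\end{propo}

Item (i) is an explicit version of the examples that are suggested in \cite{GT2}, after \cite{KT}. Item (ii) disproves the conjecture that follows Theorem~A in \cite{GT1}. It has wandering points, and we do not decide that conjecture for non-wandering maps.

\subsubsection*{The torus}

\begin{corollary}\label{CorE}
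Let $\wt f$ be a lift of $f\in\Homeo_0(\T^2)$ whose rotation set is a nondegenerate segment of irrational slope, directed by $v$ and containing a rational point $r$. Then there is a continuous $u:\T^2\to\R$ such that, for all $x\in\T^2$,
\[\det\big(v,\ \wt f(\wt x)-\wt x-r\big)=u(f(x))-u(x).\]
\end{corollary}

This implies the bounded deviations of \cite{SST} for irrational slopes. Continuous solutions of such equations were obtained from bounded deviations by Jäger \cite{Jag} for conservative pseudo-rotations, and by Kocsard and Pereira-Rodrigues \cite{KPR} for non-wandering maps without periodic points. In higher genus, invariant pseudo-foliations for area-preserving maps without horseshoe are announced in \cite{GT2}, as forthcoming work of Guihéneuf, Le Calvez, Passeggi and Tal. Our results need none of these hypotheses.

\subsection{Proof strategy and plan of the paper}

Section~\ref{SecPrelim} gathers the tools. In Section~\ref{SecOrder} we use the forcing theory of Le Calvez and Tal to show that the orbit of a small disc around a typical point stays on one side of each geodesic of the lamination that does not pass near its tracking geodesic (Proposition~\ref{PropKey}). The intermediate steps are versions of results of \cite{GT2}. We prove them here in the form we need, so no statement of \cite{GT2} is assumed.

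Section~\ref{SecInt} contains the main new argument. In a hyperbolic surface, a small disc contains two points whose forward orbits go to opposite ends of a strip of the lamination. The iterates of this disc therefore stretch along the whole strip, and give lines separating the plane, which we call gates. Disjoint gates yield both the map $H$ and its continuity. Building a function from nested invariant open sets goes back to \cite{Jag}, and maps to dual trees were used by Fathi \cite{Fat} in pseudo-Anosov isotopy classes.

In Section~\ref{SecDev} we show that $H$ does not branch away from the fixed points, which gives Theorem~\ref{ThC}, and we prove the corollaries. The examples are in Section~\ref{SecEx}.

\section{Notations and preliminaries}\label{SecPrelim}

Let $\D=\wt S\cup\partial\wt S$. The map $\wt f$ extends to $\D$ by the identity of $\partial\wt S$. An oriented geodesic $\ell$ goes from $\alpha(\ell)$ to $\omega(\ell)$. For a geodesic $\sigma$ parametrised by arclength, $\pr_\sigma:\wt S\to\R$ is the orthogonal projection. A \emph{crosscut} is a simple arc of $\D$ that meets $\partial\wt S$ exactly at its two distinct ends; inclusions of crosscuts in subsets of $\wt S$ ignore these ends. We keep the word \emph{leaf} for foliations.

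\subsection{Tracking geodesics}\label{SecTrack}

We refer to \cite{GGL}. An ergodic measure $\mu$ has a rotation speed $\vartheta_\mu=\lim\frac1n d(\wt z,\wt f^n(\wt z))$, which is positive if $\rho(\mu)\ne0$. When $\vartheta_\mu>0$, almost every $\wt z$ has a \emph{tracking geodesic} $\wt\gamma_{\wt z}$, satisfying
\[d\big(\wt f^n(\wt z),\wt\gamma_{\wt z}(n\vartheta_\mu)\big)=o(|n|)\qquad(n\to\pm\infty).\]
As an oriented geodesic, $\wt\gamma_{\wt z}$ depends on $\wt z$ in a Borel, $\G$-equivariant and $\wt f$-invariant way. The closure $\Lambda_\mu$ of its projection is almost surely independent of $z$.

Relate two measures when their sets $\Lambda_\mu$ coincide or contain geodesics that cross, and consider the equivalence relation this generates. A class is \emph{chaotic} if some of its geodesics cross. Otherwise all its measures have the same $\Lambda_\mu$, which is either a simple closed geodesic (a \emph{closed} class) or a minimal lamination without closed geodesic (a \emph{minimal non-closed} class).

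In a closed class, $\rho(\mu)$ is a real multiple of an integer class. In a chaotic class, $\rho(\mu)$ is a limit of rotation vectors of periodic orbits \cite[Theorem E]{GGL}. This justifies the second sentence of Corollary~\ref{CorB}. For the class $\cl$, the definition gives:
\begin{equation}\label{EqNC}
\begin{gathered}
\text{if $\wt f^q(\wt x)=T\wt x$ with $q\ge1$ and $T\in\G\setminus\{\Id\}$,}\\
\text{then the axis of $T$ crosses no geodesic of $\wt\Lambda$.}
\end{gathered}
\end{equation}

\subsection{Minimal laminations}

We use the following classical facts \cite{CB,MS}. The images under $\G$ of any geodesic of $\wt\Lambda$ are dense in $\wt\Lambda$, and no end of such a geodesic is fixed by a nontrivial element of $\G$. All but countably many geodesics of $\wt\Lambda$ are regular. A regular geodesic is accumulated from both sides and shares no end with another geodesic of $\wt\Lambda$.

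The measure $m$ has full support and no atom. The map $\pi$ is continuous and equivariant, and sends geodesic segments monotonically onto arcs. If $P,P^*$ are the open sides of a regular geodesic $\ell$, then $\pi(P)$ and $\pi(P^*)$ are the two components of $\Tr\setminus\pi(\ell)$. Two distinct fibres of $\pi$ are separated by infinitely many translates of any given regular geodesic.

Call two distinct oriented regular geodesics \emph{parallel} if they cross some geodesic segment in the same direction. This holds if they are close enough. If $\ell$ and $T\ell$ are parallel, $T$ maps the closure in $\D$ of the side of $\ell$ containing $T\ell$ into its interior. Hence:
\begin{equation}\label{EqPar}
\text{the axis of $T$ crosses $\ell$, towards the side containing $T\ell$.}
\end{equation}

\subsection{Forcing theory}

By \cite{BCLR,LC}, there are a maximal isotopy $I$ from the identity to $f$ and an oriented foliation $\F$ of $\dom(I)=S\setminus\Fix(I)$ with the following property. The isotopy path of each $x\in\dom(I)$ is homotopic in $\dom(I)$, relative to its ends, to a path positively transverse to $\F$. Concatenating these paths gives the \emph{trajectory} $I_\F^\Z(x)$, which is at $f^n(x)$ at time $n$. Its lifts are also called trajectories.

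Let $\wt\dom$ be the preimage of $\dom(I)$ in $\wt S$; it contains $\wt S\setminus\Fix(\wt f)$. Let $\wh\dom$ be the disjoint union of the universal covers of its components. The lifts of $\F$ are $\wt\F$ and $\wh\F$, and $\wh f$ is the lift of $f$ given by $I$. Each component of $\wh\dom$ is a plane. In it, every leaf is a separating line, which a transverse path meets at most once. It follows that, given $x\in\wh\dom$ and $N\ge0$, every $x'$ close enough to $x$ satisfies:
\begin{equation}\label{EqStab}
I_{\wh\F}^{[-N-1,N+1]}(x')\text{ meets all the leaves met by }I_{\wh\F}^{[-N,N]}(x).
\end{equation}

Two transverse arcs of $\wh\dom$ are \emph{equivalent} if they meet the same leaves. The ends of an arc can be moved along their leaves without changing its class. The first and last leaves of an arc bound a strip, which the arc cuts into two parts. A leaf contained in one of these parts is \emph{on the left} or \emph{on the right} of the arc. This only depends on the class of the arc, and persists when the arc is extended.

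We say that two arcs \emph{cross} if one of them meets a leaf on the left and a leaf on the right of the other. They then have an $\wh\F$-transverse intersection in the sense of \cite{LCT1}. An arc is \emph{admissible} if it is equivalent to some $I_{\wh\F}^{[0,n]}(x)$.

\begin{theorem}[{\cite[Proposition 20]{LCT1}, \cite[Theorem M]{LCT2}}]\label{ThForce}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If two admissible arcs cross, the arc that follows the first up to an intersection point, and then the second, is admissible.
\item If an admissible arc $\zeta$ crosses $\wh T\zeta$, where $\wh T$ is a deck transformation of its plane over $\dom(I)$, then $\wh f^q(x)=\wh T^{\pm1}x$ for some $x$ and some $q\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Returns of a typical point}

\begin{lemma}\label{LemRet}
Let $\mu\in\cl$. For $\mu$-a.e.\ $z$, the geodesic $\gamma=\wt\gamma_{\wt z}$ is regular and the following holds. For each choice of a sign and of a side of $\gamma$, there are $n_k\to\pm\infty$ and $R_k\in\G$ such that
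\[R_k^{-1}\wt f^{n_k}(\wt z)\to\wt z,\qquad R_k^{-1}\gamma\to\gamma\ \text{ as oriented geodesics},\]
and every $R_k^{-1}\gamma$ lies strictly on the chosen side. Moreover, if $n_k\to+\infty$ then $R_k\to\omega(\gamma)$ locally uniformly on $\D\setminus\{\alpha(\gamma)\}$, and symmetrically if $n_k\to-\infty$.
\end{lemma}

\begin{proof}
Let $\wt\mu$ be the lift of $\mu$. Suppose that a bounded set $E$ of positive measure has a constant tracking geodesic $\ell$. By Poincaré recurrence some point of $E$ has an iterate in $TE$ with $T\ne\Id$. Then $T\ell=\ell$, which is impossible. In particular $\gamma$ is almost surely regular.

Take a ball $B$ in a countable basis of $\wt S$, a geodesic segment $\tau$ in a countable dense family, and a direction for crossing $\tau$. Consider the points of $B$ whose tracking geodesic crosses $\tau$ in this direction. The crossing point sends $\wt\mu$ to a finite measure on $\tau$ without atoms. Almost every point of $\tau$ thus has all its one-sided neighbourhoods of positive measure. Given an interval of $\tau$ with rational ends and positive measure, ergodicity shows that almost every orbit visits the projection of the corresponding subset of $B$ infinitely often, in both time directions. These countably many conditions give $n_k$ and $R_k$.

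Suppose $n_k\to+\infty$. Pick $p\in\gamma$ and $p_k\in R_k^{-1}\gamma$ with $p_k\to p$. The points $R_kp_k\in\gamma$ stay at bounded distance from $\wt f^{n_k}(\wt z)$, so they tend to $\omega(\gamma)$. Hence $R_k^{-1}p$ lies further and further behind $p_k$ on $R_k^{-1}\gamma$, and tends to $\alpha(\gamma)$. The last assertion follows from $R_kp\to\omega(\gamma)$ and $R_k^{-1}p\to\alpha(\gamma)$.
\end{proof}

We fix such a point $\wt z$, with tracking geodesic $\gamma$, and call the pairs $(n_k,R_k)$ \emph{returns}. We set $\Lc=\{T\gamma\mid T\in\G\}$. The orbit of $\wt z$ goes from $\alpha(\gamma)$ to $\omega(\gamma)$, and distinct elements of $\Lc$ have no common end. For $\ell=T\gamma$, let $\beta_\ell$ be the trajectory of $T\wt z$ in $\wt S$.

\section{Typical trajectories are ordered}\label{SecOrder}

\subsection{Leaves near the ends of a tracking geodesic}

The first lemma uses transverse loops that cross $\gamma$ in opposite directions, an idea from \cite[Section 5]{GT2}.

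\begin{lemma}\label{LemEnds}
Let $\xi$ be an end of $\gamma$ and $V$ a neighbourhood of $\xi$ in $\D$. Every leaf of $\wt\F$ passing close enough to $\xi$ is contained in $V$.
\end{lemma}

\begin{proof}
Take a return $(n,R)$ with $-n$ large. By \eqref{EqStab}, $\beta_\gamma$ meets the leaf of $R\wt z$ at a negative time, so there is a transverse arc from $R\wt z$ to $\wt z$. Its images under the powers of $R$ form a proper transverse path that joins the ends of the axis of $R$. Use returns from both sides of $\gamma$. By \eqref{EqPar} we get two such paths: $c_1$ goes from the left of $\gamma$ to its right, and $c_2$ from the right to the left.

We may assume that $V$ is a half-disc missing the other end of $\gamma$. Take returns $R_k$ tending to $\xi$. For large $k$, the paths $R_kc_1$ and $R_kc_2$ lie in $V$. Since $R_k^{-1}\gamma\to\gamma$, they still go from one side of $\gamma$ to the other, in opposite directions. So a path from a point close enough to $\xi$ to a point outside $V$ has algebraic intersection numbers of opposite signs with them. Such a path cannot lie in a leaf, because a leaf crosses all transverse paths with the same sign.
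\end{proof}

A leaf met by $\beta_\gamma|_{[n,n+1]}$ also meets the isotopy path of $\wt f^n(\wt z)$, as one sees in $\wh\dom$. These paths have bounded diameter. By Lemma~\ref{LemEnds} and equivariance:
\begin{equation}\label{EqShrink}
\begin{gathered}
\text{the leaf through $\beta_\ell(t)$ shrinks to $\omega(\ell)$ as $t\to+\infty$,}\\
\text{and to $\alpha(\ell)$ as $t\to-\infty$.}
\end{gathered}
\end{equation}

A \emph{strand over $\ell$} is a lift $b$ of $\beta_\ell$ to $\wh\dom$, and we write $\ell=\ell(b)$. By \eqref{EqShrink}, the leaves through $b(t)$ leave every compact set as $|t|\to\infty$. So $b$ is a line of its plane. Moreover, any leaf of this plane that $b$ does not meet is on the left or on the right of $b|_{[-N,N]}$ for large $N$.

Consider the strands meeting a given leaf $\phi$. Write $a\prec b$ if, after $\phi$, the strand $b$ meets a leaf on the right of $a$. Leaves beyond $\phi$, none of which separates another from $\phi$, are totally ordered from left to right (this is the relation ``above, relative to $\phi$'' of \cite{LCT1}). Apply this to remote leaves of the strands. It shows that $a\prec b$ if and only if $a$ meets a leaf on the left of $b$ after $\phi$. It also shows that $\prec$ is a total order, once we identify strands meeting the same leaves after $\phi$. By \eqref{EqShrink}, strands over distinct geodesics are never identified. The same remarks apply to the parts of the strands before $\phi$.

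Finally, let $b$ be a strand and $N\ge0$. By Lemma~\ref{LemRet} and \eqref{EqStab}, there are a strand $a$ and an integer $n$ such that $a|_{[n-N-1,n+N+1]}$ meets all the leaves met by $b|_{[-N,N]}$. We can prescribe the sign of $n$ and the side of $\ell(b)$ containing $\ell(a)$, with $|n|$ arbitrarily large and $\ell(a)$ arbitrarily close to $\ell(b)$. We call $a$ an \emph{approximant} of $b|_{[-N,N]}$ at time $n$.

\subsection{No trajectory crosses a strand}

The following is a version of \cite[Proposition 4.3]{GT2}.

\begin{prop}\label{PropNoCross}
No trajectory in $\wh\dom$ meets both a leaf on the left and a leaf on the right of a strand.
\end{prop}

\begin{proof}
Suppose that a trajectory $\eta$ meets a leaf $\psi$ on the left of a strand $b$, and later a leaf $\psi'$ on its right; the other case is the mirror image. Choose $N$ such that $\psi$ and $\psi'$ are on the left and on the right of $b_0=b|_{[-N,N]}$. We first find strands $a,a'$ such that:
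\begin{enumerate}
\item both contain an arc equivalent to $b_0$, and the time interval of this arc for $a'$ precedes the one for $a$;
\item $\ell(a)$ and $\ell(a')$ are parallel;
\item before this arc, $a$ meets a leaf $\chi$ on the left of $a'$.
\end{enumerate}
Let $b_1$ be an approximant of $b_0$ at a time $n_1<-2N-2$. If $b$ meets a leaf on the left of $b_1$ before $b_0$, take $(a,a')=(b,b_1)$. Otherwise the leaf through $b(-N')$ is on the right of $b_1$ for some $N'>N$. Let $b_2$ be an approximant of $b|_{[-N',N']}$ at a time $n_2<n_1-2N'-2$, with $\ell(b_2)\ne\ell(b_1)$. It comes from a leaf on the right of $b_1$, so $b_1$ comes from a leaf on the left of $b_2$. Take $(a,a')=(b_1,b_2)$.

Both strands lift the trajectory of $z$, so $a'=\wh Ta$ for a deck transformation $\wh T$. It covers some $T\in\G$ with $T\ell(a)=\ell(a')$. The trajectory $\eta$ crosses the arc of $a$ equivalent to $b_0$, at a point $a(u)=\eta(v)$. By Theorem~\ref{ThForce}(i), the arc
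\[\zeta=a|_{[s,u]}\ \eta|_{[v,v']}\]
is admissible for all large integers $-s$ and $v'$. It meets $\chi$ and $\psi'$.

The arc $\wh T\zeta$ contains $a'|_{[s,u]}$, which by (1) contains an arc equivalent to $b_0$. So $\psi'$ is on the right of $\wh T\zeta$. By (3), $\chi$ is on its left if $-s$ is large. Thus $\zeta$ crosses $\wh T\zeta$, and Theorem~\ref{ThForce}(ii) gives a point with $\wt f^q(\wt x)=T^{\pm1}\wt x$. By (2) and \eqref{EqPar} the axis of $T$ crosses $\ell(a)$. This contradicts \eqref{EqNC}.
\end{proof}

\subsection{The side of a trajectory}

Let $\ell\in\Lc$. The path $\beta_\ell$ is proper and goes from $\alpha(\ell)$ to $\omega(\ell)$. Algebraic intersection with $\beta_\ell$ therefore defines a locally constant function $w_\ell:\wt S\setminus\beta_\ell\to\Z$. We normalise it to be $0$ near the open arc of $\partial\wt S$ on the left of $\ell$, and $1$ near the arc on the right. If $\wt x,\wt y\notin\beta_\ell$ have lifts $\wh x,\wh y$ in the same plane, then
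\begin{equation}\label{EqIndex}
w_\ell(\wt y)-w_\ell(\wt x)=\sum_b\big(\one_{R(b)}(\wh y)-\one_{R(b)}(\wh x)\big).
\end{equation}
Here $b$ ranges over the strands over $\ell$ in this plane, and $R(b)$ is the right side of $b$. By properness, only finitely many terms are nonzero.

Call a leaf of $\wt\F$ \emph{$\ell$-free} if it misses $\beta_\ell$. For a connected set $E$ disjoint from $\ell$, let $e_\ell(E)$ be $0$ if $E$ is on the left of $\ell$, and $1$ if it is on the right.

\begin{lemma}\label{LemIndex}
The function $w_\ell$ takes the same value on all the $\ell$-free leaves met by a given trajectory. If $\ell'\in\Lc\setminus\{\ell\}$, the leaf through $\beta_{\ell'}(t)$ is $\ell$-free for large $t$, and this value is $e_\ell(\ell')$.
\end{lemma}

\begin{proof}
For two points of a trajectory lying on $\ell$-free leaves, every term of \eqref{EqIndex} vanishes by Proposition~\ref{PropNoCross}. The second assertion follows from \eqref{EqShrink}.
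\end{proof}

The next lemma corresponds to \cite[Lemmas 3.4--3.6]{GT2}.

\begin{lemma}\label{LemOrder}
Let $a,b$ be distinct strands meeting a leaf $\phi$. Then $\ell(a)\ne\ell(b)$. If $a\prec b$, then $\ell(b)$ is on the right of $\ell(a)$, and $\ell(a)$ is on the left of $\ell(b)$.
\end{lemma}

\begin{proof}
Fix $\ell$, and let $\mathcal B$ be the set of strands over $\ell$ meeting $\phi$. Let $a,a'$ be strands meeting $\phi$ that are not over $\ell$. Apply \eqref{EqIndex} to $a(t)$ and $a'(t)$ with $t$ large. By Proposition~\ref{PropNoCross}, a strand missing $\phi$ has both points on the same side as $\phi$. Hence
\begin{equation}\label{EqCount}
e_\ell(\ell(a'))-e_\ell(\ell(a))=\sum_{b\in\mathcal B}\big(\one_{b\prec a'}-\one_{b\prec a}\big).
\end{equation}
If $a\prec a'$, the right-hand side is the number of $b\in\mathcal B$ with $a\prec b\prec a'$. So there is at most one such $b$.

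Suppose that $\mathcal B$ contains $b$ and $\wh Tb$, where $\wh T\neq\Id$ is a deck transformation over $\wt\dom$. Take approximants $a_-,a_+$ of $b$ meeting $\phi$ and $\wh T^{-1}\phi$, with $\ell(a_-)$ on the left of $\ell$ and $\ell(a_+)$ on the right. By \eqref{EqCount} there is $b_1\in\mathcal B$ with $a_-\prec b_1\prec a_+$. The strand $\wh Tb_1$ then has remote leaves of $\wh Ta_-$ on its left and remote leaves of $\wh Ta_+$ on its right. As $\wh Ta_\pm$ both meet $\phi$, Proposition~\ref{PropNoCross} forces $\wh Tb_1$ to meet $\phi$. Now $b_1$ and $\wh Tb_1$ both lie between $\min(a_-,\wh Ta_-)$ and $\max(a_+,\wh Ta_+)$, a contradiction. So $\mathcal B$ has at most one element.

If $\mathcal B=\{b\}$, choose approximants $a_\pm$ meeting $\phi$ in the same way. Then \eqref{EqCount} gives $a_-\prec b\prec a_+$. Applied to $a_-$ and any other strand $a'\ne b$ meeting $\phi$, it gives $e_\ell(\ell(a'))=\one_{b\prec a'}$.
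\end{proof}

A \emph{transversal} is a compact geodesic segment that crosses $\gamma$ at one of its interior points.

\begin{prop}\label{PropKey}
For every transversal $\tau$ there is an open disc $D_\tau\subset\wt S\setminus\Fix(\wt f)$ containing $\wt z$ with the following property. If $\ell\in\Lc$ is disjoint from $\tau$, the trajectory of each point of $D_\tau$ meets an $\ell$-free leaf on which $w_\ell=e_\ell(\tau)$.
\end{prop}

\begin{proof}
Let $b$ be a strand over $\gamma$ and $\phi$ the leaf through $b(0)$. Take approximants $a_\pm$ meeting $\phi$, such that $\ell(a_-)$ and $\ell(a_+)$ cross $\tau$, on the left and on the right of $\gamma$ respectively. By Lemma~\ref{LemOrder}, $a_-\prec b\prec a_+$. Choose $N$ such that the leaf through $b(N)$ is on the right of $a_-$ and on the left of $a_+$.

Suppose that $\beta_\ell$ meets all the leaves met by $\beta_\gamma|_{[0,N]}$. To each strand over $\ell$ associate the union of the leaves it meets. These sets are open, they are pairwise disjoint by Lemma~\ref{LemOrder}, and they cover the connected set $b([0,N])$. So a single strand $a$ over $\ell$ meets $\phi$ and the leaf through $b(N)$. Then $a_-\prec a\prec a_+$. By Lemma~\ref{LemOrder}, $\ell$ separates $\ell(a_-)$ from $\ell(a_+)$, so it meets $\tau$.

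Thus, if $\ell$ misses $\tau$, the arc $\beta_\gamma|_{[0,N]}$ meets an $\ell$-free leaf. On this leaf $w_\ell=e_\ell(\gamma)=e_\ell(\tau)$. By \eqref{EqStab}, it suffices to choose $D_\tau$ so small that the trajectories of its points meet all the leaves met by $\beta_\gamma|_{[0,N]}$.
\end{proof}

\begin{rem}\label{RemOrient}
This also gives the orientability of $\Lambda$, which is \cite[Theorem A]{GT2}. If $\ell\in\Lc$ separates $\ell(a_-)$ from $\ell(a_+)$, then by \eqref{EqCount} a strand over $\ell$ meets $\phi$. By Lemma~\ref{LemOrder} all such $\ell$ cross $\tau$ in the same direction. By minimality, the orientation of $\gamma$ extends continuously to $\Lambda$.
\end{rem}

\section{Construction of the first integral}\label{SecInt}

In this section $x,y$ denote points of $\wt S$. A \emph{half-plane} $P$ is an open side of a geodesic $\partial P\in\Lc$. The other side is $P^*$, and $\partial_\infty P$ is the open arc of $\partial\wt S$ adjacent to $P$. Two half-planes are disjoint, or nested, or their union is $\wt S$. In the last case we say that they \emph{overlap}.

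\subsection{Invariant open sets attached to half-planes}

Set
\[\Omega_0(P)=\bigcup\big\{T\wt f^n(D_\tau)\ \big|\ n\in\Z,\ T\in\G,\ \tau\text{ a transversal with }T\tau\subset P\big\}.\]
This set is open, $\wt f$-invariant and has no fixed point. By Proposition~\ref{PropKey} and Lemma~\ref{LemIndex}, for $\ell=\partial P$:
\begin{equation}\label{EqOmega}
w_\ell=e_\ell(P)\text{ on the $\ell$-free leaves met by trajectories of points of }\Omega_0(P),
\end{equation}
and each of these trajectories does meet such a leaf. In particular $\Omega_0(P)\cap\Omega_0(P^*)=\emptyset$.

The next lemma plays the role of the skeleton in \cite[Subsection 4.2]{GT2}.

\begin{lemma}\label{LemCut}
There is $M\ge1$ with the following property. For every parametrised geodesic $\sigma$ with $\sigma(0)\in\wt\Lambda$, there is a crosscut $c\subset\pr_\sigma^{-1}([-M+1,M-1])$ that separates the ends of $\sigma$, misses $\Fix(\wt f)$, and lies in $\Omega_0(P)$ for every half-plane $P\supset\pr_\sigma^{-1}([-M,M])$.
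\end{lemma}

\begin{proof}
Fix a transversal $\tau$. Let $A=\bigcup_{T,n}T\wt f^n(D_\tau)$, and let $A_0$ be the component of $A$ containing $\wt z$. Let $\mathcal K$ be the group of those $T\in\G$ such that $TA_0=\wt f^n(A_0)$ for some $n\in\Z$. As $\wt f$ commutes with $\G$, the commutator subgroup $[\mathcal K,\mathcal K]$ preserves $A_0$.

The group $\mathcal K$ contains the returns $R_k$ for large $k$, so its limit set $L$ contains both ends of $\gamma$. These are not ends of an axis, so $\mathcal K$ is not cyclic, and hence is non-elementary. The nontrivial normal subgroup $[\mathcal K,\mathcal K]$ then has the same limit set, and the pairs of ends of its axes are dense in $L\times L$.

Let $\sigma$ be as in the statement. If it is transverse to $\wt\Lambda$, one of its translates crosses $\gamma$. If it is a geodesic of $\wt\Lambda$, one of its translates separates $\gamma$ from $R\gamma$, for a given $R\in\mathcal K\setminus\{\Id\}$. In both cases a translate of $\sigma$ separates two points of $L$. So $\sigma$ crosses the axis of some $g\in\G$ that preserves a component of $A$.

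Join a point $x$ of this component to $gx$ by a path in $A$. The union of the images of this path under the powers of $g$ contains a crosscut $c$ joining the ends of the axis. By compactness of the path, there is $r>0$ such that each $y\in c$ belongs to a disc $T\wt f^n(D_\tau)$ with $T\tau\subset V_r(y)$. Hence $c\subset\Omega_0(P)$ as soon as $V_r(c)\subset P$.

The set $V_r(c)$ has bounded projection on $\sigma$. The same $c$ works for all geodesics close to $\sigma$, with a uniform bound. We conclude by compactness of the set of unit vectors of $S$ based on $\Lambda$.
\end{proof}

If a crosscut $c$ has both ends in $\partial_\infty P$, let $\Delta_P(c)$ be the component of $\wt S\setminus c$ whose closure in $\D$ misses $\partial_\infty P^*$. For $\Omega\subset\wt S$, let $\Cp_P(\Omega)$ be the union of the sets $\Delta_P(c)$ over all such crosscuts $c\subset\Omega$.

Since $\wt f$ fixes $\partial\wt S$ pointwise, $\Cp_P(\Omega)$ is $\wt f$-invariant when $\Omega$ is. Two disjoint crosscuts with ends in $\partial_\infty P$ and $\partial_\infty P^*$ respectively cut off domains with disjoint closures in $\D$. Therefore
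\begin{equation}\label{EqCap}
\Omega\cap\Omega'=\emptyset\quad\Longrightarrow\quad\Cp_P(\Omega)\cap\Cp_{P^*}(\Omega')=\emptyset.
\end{equation}
Define
\[\Omega_1(P)=\Omega_0(P)\cup\Cp_P(\Omega_0(P)),\qquad U(P)=\Cp_P(\Omega_1(P)).\]
These sets are open and $\wt f$-invariant. They depend on $P$ in an increasing and $\G$-equivariant way. By Lemma~\ref{LemCut}, if $\sigma(0)\in\wt\Lambda$ and $\pr_\sigma^{-1}([-M,\infty))\subset P$, then
\begin{equation}\label{EqDeep}
\pr_\sigma^{-1}([M,\infty))\subset\Cp_P(\Omega_0(P))\subset\Omega_1(P)\cap U(P).
\end{equation}
In particular, if an end $\xi$ of a geodesic of $\wt\Lambda$ lies in $\partial_\infty P$, then $\Cp_P(\Omega_0(P))$ contains all points of $\wt S$ close enough to $\xi$.

\begin{lemma}\label{LemDisj}
We have $\Omega_1(P)\cap\Omega_1(P^*)=\emptyset$ and $U(P)\cap U(P^*)=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{EqCap} and symmetry, it suffices to show that $\Omega_0(P^*)$ misses $\Cp_P(\Omega_0(P))$. Suppose that a disc $T\wt f^n(D_\tau)$ with $T\tau\subset P^*$ meets $\Delta_P(c)$, where $c\subset\Omega_0(P)$. The disc misses $c$, so it is contained in $\Delta_P(c)$. Hence the orbit of $T\wt z$ lies in $\Cp_P(\Omega_0(P))$. But this orbit converges to $\omega(T\gamma)\in\partial_\infty P^*$, so it enters $\Cp_{P^*}(\Omega_0(P^*))$. This contradicts \eqref{EqCap}.
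\end{proof}

\subsection{Gates}

Let $P,P'$ overlap. Then $P\cap P'$ is a strip, and $\partial_\infty P\cap\partial_\infty P'$ consists of two open arcs. A \emph{gate} for $(P,P')$ is a crosscut $\lambda\subset\Omega_1(P)\cap\Omega_1(P')$ joining these two arcs. Its two sides are $\Delta_P(\lambda)\subset U(P)$ and $\Delta_{P'}(\lambda)\subset U(P')$. The sets $U(P^*)$ and $U(P'^*)$ are open, so Lemma~\ref{LemDisj} gives
\begin{equation}\label{EqSep}
U(P'^*)\subset\Delta_P(\lambda)\qquad\text{and}\qquad U(P^*)\subset\Delta_{P'}(\lambda).
\end{equation}

\begin{prop}\label{PropGate}
Let $P,P'$ overlap and let $K\subset\wt S$ be compact. There is a gate $\lambda$ for $(P,P')$ with $\lambda\cap K\subset\Omega_0(P)\cap\Omega_0(P')$.

If $\gamma$ separates $\partial P$ from $\partial P'$ and $D$ is a small open disc around $\wt z$, one can also require $\lambda\cap K$ to lie in a disc $\wt f^j(RD)$, with $j\in\Z$ and $R\in\G$, that meets the orbit of $\wt z$.
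\end{prop}

\begin{proof}
Some element of $\Lc$ separates $\partial P$ from $\partial P'$, and by equivariance we may assume that it is $\gamma$. Its ends lie in different components of $\partial_\infty P\cap\partial_\infty P'$. Fix a transversal $\tau$ and a disc $D\subset D_\tau$ around $\wt z$. By Lemma~\ref{LemRet}, $D$ contains a point $\wt z'$ whose forward orbit converges to $\omega(\gamma')$, for some $\gamma'\in\Lc\setminus\{\gamma\}$.

Take returns $(n_k,R_k)$ with $n_k\to-\infty$. Both $R_k\tau$ and $R_k\omega(\gamma')$ tend to $\alpha(\gamma)$, because $\omega(\gamma')\ne\omega(\gamma)$. So for $R=R_k$ with $k$ large:
\begin{itemize}
\item $R\tau\subset P\cap P'$, so that all iterates of $RD$ lie in $\Omega_0(P)\cap\Omega_0(P')$;
\item $\xi=R\omega(\gamma')$ lies in the same component of $\partial_\infty P\cap\partial_\infty P'$ as $\alpha(\gamma)$;
\item $RD$ contains $\wt f^{n_k}(\wt z)$ and $R\wt z'$, whose forward orbits converge to $\omega(\gamma)$ and $\xi$ respectively.
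\end{itemize}
By \eqref{EqDeep}, there are small open half-discs $E_1$ around $\omega(\gamma)$ and $E_2$ around $\xi$ that miss $K$ and lie in $\Omega_1(P)\cap\Omega_1(P')$. For large $j$ the disc $\wt f^j(RD)$ meets both. The connected open set $E_1\cup\wt f^j(RD)\cup E_2$ contains a crosscut from $\omega(\gamma)$ to $\xi$, and this is the required gate.
\end{proof}

\begin{lemma}\label{LemCover}
If $P,P'$ overlap, the sets $\wt S\setminus U(P)$ and $\wt S\setminus U(P')$ are at positive distance from each other. In particular $U(P)\cup U(P')=\wt S$.
\end{lemma}

\begin{proof}
Choose a half-plane $Q\subset P$ whose boundary separates $\partial P$ from $\partial P'$. Take a gate $\lambda_1$ for $(P,Q^*)$ and a gate $\lambda_2$ for $(Q,P')$. They are disjoint by Lemma~\ref{LemDisj}. So $\Delta_{Q^*}(\lambda_1)$ and $\Delta_Q(\lambda_2)$ have disjoint closures in $\D$, and are at positive hyperbolic distance. Their closures contain $\wt S\setminus U(P)$ and $\wt S\setminus U(P')$ respectively.
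\end{proof}

\subsection{Proof of Theorem~\ref{ThA}}\label{SecProofA}

\subsubsection*{Definition of $H$}
Fix $x\in\wt S$, and let $\mathcal H$ be the family of half-planes $P$ with $x\in U(P)$. By Lemma~\ref{LemDisj} and monotonicity, any two elements of $\mathcal H$ intersect.

We claim that $r=\sup_{P\in\mathcal H}d(x,P)$ is finite. The elements of $\mathcal H$ that do not contain $x$ are nested. If $r=\infty$, there is thus a strictly decreasing sequence $P_k\in\mathcal H$ shrinking to a point $\xi\in\partial\wt S$. The geodesic $\sigma$ from $\xi$ through $x$ crosses every $\partial P_k$. Put its origin at one of these crossings, at distance more than $M$ from $x$. For large $k$ we have $\pr_\sigma^{-1}([-M,\infty))\subset P_k^*$, so $x\in U(P_k^*)$ by \eqref{EqDeep}. This contradicts Lemma~\ref{LemDisj}.

The closed subtrees $\pi(\overline P)$, $P\in\mathcal H$, and the compact subtree $\pi(V_r(x))$ intersect pairwise. By the Helly property of trees and compactness, they have a common point $t$.

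Suppose that $t\in\pi(P)$ for some half-plane $P$. Choose $P'$ overlapping $P$ with $t\notin\pi(\overline{P'})$. Then $x\notin U(P')$, so $x\in U(P)$ by Lemma~\ref{LemCover}. Two distinct points of $\Tr$ are separated by an element of $\Lc$, so Lemma~\ref{LemDisj} shows that $t$ is the only point of $\bigcap_{P\in\mathcal H}\pi(\overline P)$. We set $H(x)=t$. The map $H$ is equivariant and $\wt f$-invariant, and
\begin{equation}\label{EqH}
\Gamma_x\subset P\quad\Longrightarrow\quad x\in U(P)\quad\Longrightarrow\quad\Gamma_x\subset\overline P.
\end{equation}

\subsubsection*{Property (iii)}
Let $q$ be the point of $\Gamma_x$ nearest to $x$, and suppose that some $p\in[x,q]\cap\wt\Lambda$ is at distance more than $M$ from both $x$ and $q$. Let $\sigma$ be the geodesic from $q$ to $x$ with origin $p$. The geodesic of $\wt\Lambda$ through $q$ is orthogonal to $\sigma$, and is a limit of elements of $\Lc$ separating $x$ from $\Gamma_x$. So there is a half-plane $P\supset\Gamma_x$ with $\pr_\sigma^{-1}([-M,\infty))\subset P^*$. Then $x\in U(P)$ by \eqref{EqH} and $x\in U(P^*)$ by \eqref{EqDeep}, which is impossible.

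\subsubsection*{Continuity}
By (iii), the arc $[\pi(x),H(x)]$ is covered by the images of two segments of length at most $M$. So if $d(x,y)\le1$, the arc $[H(x),H(y)]$ is covered by five such images.

Suppose that $d(x_k,y_k)\to0$ and $d_\Tr(H(x_k),H(y_k))\ge5\varepsilon>0$. Then $[H(x_k),H(y_k)]$ contains a subarc $[\pi(p_k),\pi(q_k)]$, in this order, of length at least $\varepsilon$ and with $d(p_k,q_k)\le M$. After applying deck transformations and extracting, $p_k\to p$ and $q_k\to q$ with $\pi(p)\ne\pi(q)$. Choose overlapping half-planes $P,P'$ with $p\in P^*$ and $q\in P'^*$. For large $k$ we have $\Gamma_{x_k}\subset P^*$ and $\Gamma_{y_k}\subset P'^*$. By \eqref{EqH}, $x_k\notin U(P)$ and $y_k\notin U(P')$. This contradicts Lemma~\ref{LemCover}.

\subsubsection*{Property (i)}
A side $P$ of a regular geodesic is a union of half-planes $P_k$ with $\overline{P_k}\subset P_{k+1}$. By \eqref{EqH}, $H^{-1}(\pi(P))=\bigcup_kU(P_k)$. If $\lambda_k$ is a gate for $(P_{k+1},P_k^*)$, then \eqref{EqSep} gives
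\[U(P_k)\subset\Delta_{P_{k+1}}(\lambda_k)\subset U(P_{k+1}).\]
So $H^{-1}(\pi(P))$ is an increasing union of unbounded open discs, hence is one itself.

\subsubsection*{Property (ii)}
Suppose that the orbit of $x$ accumulates on an end of a regular geodesic $\ell$. By \eqref{EqDeep} it enters $U(P)$ for every half-plane $P\supset\ell$. So $\Gamma_x\subset\overline P$ for all such $P$, and $\Gamma_x=\ell$. By Lemma~\ref{LemRet}, this applies to almost every point for every measure of $\cl$.

\subsubsection*{Uniqueness}
Let $H'$ be another map as in the theorem, and write $H'(\wt z)=\pi(p)$. For returns with $n_k\to+\infty$ we have
\[\pi(R_k^{-1}p)=H'\big(R_k^{-1}\wt f^{n_k}(\wt z)\big)\to\pi(p),\]
while $R_k^{-1}p\to\alpha(\gamma)$. If $p\notin\gamma$, a fixed element of $\Lc$ would separate $p$ from $R_k^{-1}p$ for all large $k$, which is absurd. So $H'(T\wt z)=\pi(T\gamma)$ for all $T\in\G$.

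Suppose that $H'(x)\ne H(x)$. Choose overlapping $P,P'$ with $H'(x)\in\pi(P^*)$ and $H(x)\in\pi(P'^*)$. After a translation, $\gamma$ separates their boundaries. The connected open set $H'^{-1}(\pi(P^*))$ contains $x\in U(P'^*)$ and a point $T\wt z\in U(P^*)$. Let $K$ be a path joining them in this set.

Take a disc $D$ around $\wt z$ such that $H'(D)$ has diameter less than $d_\Tr(\pi(\gamma),\pi(P^*))$. By \eqref{EqSep} and Proposition~\ref{PropGate}, $K$ meets a disc $\wt f^j(RD)$ that meets the orbit of $\wt z$. The image of this disc by $H'$ is $RH'(D)$ and contains $\pi(\gamma)$. So it misses $\pi(P^*)$, a contradiction. \qed

\section{Bounded deviations}\label{SecDev}

\subsection{Proof of Theorem~\ref{ThC}}

A compact component of a closed subset of the plane is surrounded by a Jordan curve disjoint from this subset. So a point projects outside $Z(f)$ if and only if it lies in the interior of a closed disc of $\wt S$ whose boundary misses $\Fix(\wt f)$. In particular $Z(f)$ is closed.

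\begin{prop}\label{PropLocal}
Let $x\in\wt S$. There is a compact neighbourhood $K$ of $x$ such that $H(K)$ is:
\begin{enumerate}[label=(\roman*)]
\item a point, if $x$ is in the interior of $\Fix(\wt f)$;
\item an arc or a point, if $x\notin\Fix(\wt f)$;
\item contained in a finite union of arcs, if $x$ projects outside $Z(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be a closed disc, and suppose that $\ell\in\Lc$ separates $\Gamma_y$ from $\Gamma_{y'}$ with $y,y'\in K$. We claim that $K$ meets $\Omega_0(P)$ for both sides $P$ of $\ell$. Say $\Gamma_{y'}\subset P$, and choose $P'$ overlapping $P$ with $\Gamma_{y'}\subset P'^*$. Then $y\in U(P^*)$ and $y'\in U(P'^*)$. By \eqref{EqSep}, $K$ meets every gate for $(P,P')$, and Proposition~\ref{PropGate} proves the claim.

The sets $\Omega_0(P)$ contain no fixed point, so (i) follows.

For (ii), let $\phi$ be the leaf of $\wt\F$ through $x$. By \eqref{EqStab}, we can choose $K$ so small that the trajectories of all its points meet $\phi$. Let $\ell$ be as above. If $\phi$ were $\ell$-free, the claim and \eqref{EqOmega} would give both $w_\ell=0$ and $w_\ell=1$ on $\phi$. So a fixed lift of $\phi$ is met by a strand over $\ell$.

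By Lemma~\ref{LemOrder}, among any three such geodesics $\ell$, one separates the other two. Hence the compact subtree $H(K)$ contains no tripod, since each leg of a tripod would provide one of these geodesics. So it is an arc or a point.

For (iii), let $K$ be a closed disc around $x$ whose boundary misses $\Fix(\wt f)$. By (ii), the compact subtree $H(\partial K)$ is covered by finitely many arcs. If $y\in K$ and $H(y)\notin H(\partial K)$, there is a half-plane $P$ such that $\pi(P)$ contains $H(y)$ and misses $H(\partial K)$. The connected unbounded set $H^{-1}(\pi(P))$ then meets $K$ but not $\partial K$, which is impossible. So $H(K)=H(\partial K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Every arc of $\Tr$ is the image of a compact segment of $\wt S$. So for $K$ as in Proposition~\ref{PropLocal}, all the sets $\Gamma_y$ with $y\in K$ meet a fixed compact set. Thus $\delta$ is locally bounded on $S\setminus\partial Z(f)$, and bounded outside $W$ by compactness.

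The set $\Gamma_{\wt x}=\Gamma_{\wt f^n(\wt x)}$ lies in one of the closed sides of any geodesic of $\wt\Lambda$. This gives (i). Item (ii) follows from Theorem~\ref{ThA}(ii).

If the contractible fixed points have a neighbourhood in which all loops are contractible in $S$, the components of $\Fix(\wt f)$ are compact and $Z(f)=\emptyset$. Suppose now that all gaps are ideal polygons. Then every $\xi\in\partial\wt S$ is the end of a geodesic that meets $\wt\Lambda$ at arbitrarily large times. By Lemma~\ref{LemCut}, arbitrarily small neighbourhoods of $\xi$ are cut off by crosscuts without fixed points. So no connected subset of $\Fix(\wt f)$ accumulates on $\xi$, and again $Z(f)=\emptyset$.
\end{proof}

\begin{rem}\label{RemGT}
Let $X\subset S\setminus\partial Z(f)$ be any compact set containing a loop whose geodesic representative crosses $\Lambda$. The skeleton used in \cite{GT2} is an example. Let $\wt X$ be the preimage of $X$, and take $C_0>C_1>\sup_X\delta$. Suppose that a component $\mathcal X$ of $\wt S\setminus\wt X$ lies on the left of $V_{C_0}(\gamma)$.

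As in Lemma~\ref{LemEnds}, lifts of the loop cut off arbitrarily small neighbourhoods of the ends of $\gamma$, so $\mathcal X$ does not accumulate on them. Hence $\overline{\mathcal X}$ is on the left of $V_{C_1}(\ell)$ for some $\ell\in\Lc$ slightly to the left of $\gamma$. Let $P$ be the side of $\ell$ containing $\gamma$. The connected set $H^{-1}(\pi(P))$ misses $\partial\mathcal X\subset\wt X$ and accumulates on the ends of $\gamma$, so it misses $\mathcal X$. Thus $\Gamma_x$ is strictly on the left of $\gamma$ for all $x\in\mathcal X$. Together with the symmetric statement, this shows that no orbit goes from $\mathcal X$ to a component on the right of $V_{C_0}(\gamma)$. This is the conclusion of \cite[Theorem B]{GT2}.
\end{rem}

\subsection{Proofs of Corollaries~\ref{CorB} and \ref{CorE}}

\begin{proof}[Proof of Corollary~\ref{CorB}]
Orient $\Lambda$ as in Remark~\ref{RemOrient}, with $z$ typical for $\mu$. Take a limit of the empirical measures of the geodesic flow along the projection of $\gamma$. It is the product of arclength and of a transverse invariant measure on $\Lambda$. By the tracking property, its asymptotic cycle is $\rho(\mu)/\vartheta_\mu$. Let $m$ be this transverse measure multiplied by $\vartheta_\mu$, and let $H$ be given by Theorem~\ref{ThA} for this $m$.

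Fix $x_0\in\wt S$, and let $\psi(\pi(x))$ be the measure of $[x_0,x]$, each geodesic being counted with the sign of its crossing. This defines a $1$-Lipschitz function $\psi:\Tr\to\R$. The difference $\psi\circ T-\psi$ is constant, and equals the algebraic intersection of $[T]$ with the oriented measured lamination. For the right sign convention, this is $\rho(\mu)\wedge[T]$ (see \cite{RS}). Take $\Phi=\psi\circ H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorE}]
By \cite[Theorem C]{LCT1}, $r$ is an endpoint of the segment. By \cite{Fra}, it is the rotation vector of a periodic point $p$, of period $q$. Put $g=f^q$ and $\wt g=\wt f^q-qr$. After rescaling $v$, the rotation set of $\wt g$ is $[0,v]$, and $v$ is the rotation vector of an ergodic measure $\nu$ of $g$ \cite{MZ}. Composing with translations, we find an isotopy from the identity to $g$ that fixes $p$ and whose lift ends at $\wt g$.

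A surjection $\pi_1(\T^2\setminus\{p\})\to\mathfrak S_3$ defines a regular cover $\kappa:S\to\T^2$ branched over $p$, with $S$ of genus $3$. The isotopy lifts to an isotopy of $S$ commuting with $\mathfrak S_3$, which ends at some $g'\in\Homeo_0(S)$. Let $\mu$ be an ergodic measure of $g'$ projecting to $\nu$. Then $\kappa_*\rho(\mu)=v$ has irrational slope. The rotation vectors of periodic orbits of $g'$ project to rational points of $[0,v]$, that is, to $0$. So Corollary~\ref{CorB} applies to $\mu$.

Consider the classes of closed $1$-forms on $S$ whose integral along the isotopy is a continuous coboundary. They form an $\mathfrak S_3$-invariant subspace of $H^1(S,\R)$, which contains $\rho(\mu)\wedge\cdot$. The sum of the images of this class under $\mathfrak S_3$ is $\kappa^*(v\wedge\cdot)$. Hence the function $\det(v,\wt g(\wt x)-\wt x)$ lifts to a continuous coboundary on $S$. Averaging over $\mathfrak S_3$, we write it $u_0\circ g-u_0$ with $u_0$ continuous on $\T^2$.

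The function $\Phi_0(\wt x)=\det(v,\wt x)-u_0(x)$ satisfies $\Phi_0\circ\wt f^q=\Phi_0+q\det(v,r)$. So $\Phi=\frac1q\sum_{j=0}^{q-1}\Phi_0\circ\wt f^j$ satisfies $\Phi\circ\wt f=\Phi+\det(v,r)$. The function $u=\det(v,\cdot)-\Phi$ is $\Z^2$-periodic and solves the equation.
\end{proof}

\section{Examples}\label{SecEx}

\begin{proof}[Proof of Proposition~\ref{PropD}(i)]
Let $\omega_0$ be a constant $1$-form on $\T^2$ whose kernel has irrational slope. Near a point $p$, choose linear coordinates, with associated polar coordinates $(\varrho,\theta)$, such that $\omega_0=d(\varrho\sin\theta)$. Let $\Sigma\subset S$ be a one-holed torus with geodesic boundary, and let $(r,\varphi)\in[0,r_0]\times\R/2\pi\Z$ be coordinates on a thin collar of $\partial\Sigma$ in $\Sigma$. Choose a diffeomorphism $\inte\Sigma\to\T^2\setminus\{p\}$ that is given on the collar by
\[\varrho=e^{-1/r},\qquad\theta=\varphi+1/r.\]
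On the collar, the pull-back of $\omega_0$ is $d\big(e^{-1/r}\sin(\varphi+1/r)\big)$. So it extends by zero to a closed $C^\infty$ form on $S$. Let $f$ be the time-one map of the area-preserving flow dual to this form.

In $\inte\Sigma$, the orbits of the flow correspond to the irrational lines, cut at $p$. Hence $Z(f)=S\setminus\inte\Sigma$, and $f$ has no other periodic point. The normalised area of $\Sigma$ is ergodic for the flow. So almost all its ergodic components under $f$ have the same rotation vector, which is dual to a nonzero multiple of the class of the form. This vector is not a multiple of an integer class, so these components belong to minimal non-closed classes. Fix one of them and a typical point $z$ whose flow orbit is dense in $\Sigma$. By Subsection~\ref{SecProofA}, $\Gamma_{\wt x}=\wt\gamma_{\wt z}$ along the whole flow orbit of $\wt z$.

Take a point $x$ of this orbit with small coordinate $r$, and let $x_0$ be the previous point of the orbit with $r=r_0$. Between $x_0$ and $x$ the angle $\theta$ varies by less than $\pi$, so $\varphi$ varies by at least $1/r-1/r_0-\pi$. The corresponding lifts $\wt x_0,\wt x$ are thus at bounded distance from the same lift of $\partial\Sigma$, and $d(\wt x_0,\wt x)\to\infty$ as $r\to0$.

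By Theorem~\ref{ThC}, $\delta(x_0)$ is bounded. If $\delta(x)$ were bounded along a sequence with $r\to0$, the tracking geodesic of $z$ would follow $\partial\Sigma$ for arbitrarily long times, and $\Lambda$ would contain a closed geodesic. So $\delta(x)\to\infty$ as $r\to0$. The orbit accumulates on every point of $\partial\Sigma=\partial Z(f)$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropD}(ii)]
Let $\gamma$ now be a separating simple closed geodesic of a surface of genus $2$. Take a flow that crosses $\gamma$ transversally from left to right, and whose non-wandering set consists of one saddle on each side, a non-separating repelling closed orbit $a_-$ on the left, and a non-separating attracting closed orbit $a_+$ on the right. All but finitely many orbits through $\gamma$ go from $a_-$ to $a_+$. The union $A$ of the orbits through $\gamma$ has coordinates $(\theta,s)\in\R/\Z\times\R$ in which the time-one map is $(\theta,s)\mapsto(\theta,s+1)$.

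Let $g_0$ be a Denjoy counterexample with minimal Cantor set $K$. Interpolating linearly between a lift of $g_0$ and the identity, extend it to a continuous family $(g_s)$ of circle homeomorphisms with $g_s=\Id$ for $|s|\ge1$. On $A$, replace the time-one map by
\[f(\theta,s)=\Big(g_s(\theta),\ s+\min\big(1,\tfrac12|s|+\tfrac12d(g_s(\theta),K)\big)\Big).\]
This modification has compact support in $A$, and $f\in\Homeo_0(S)$.

The set $K\times\{0\}$ is invariant and carries an ergodic measure with tracking geodesic $\gamma$. Elsewhere in $A$, the coordinate $s$ strictly increases. So the periodic orbits of $f$ are the two saddles and possibly orbits in $a_\pm$. The saddles are the only contractible fixed points, and the geodesics homotopic to $a_\pm$ are disjoint from $\gamma$.

The points of $A$ along whose orbit $s$ goes from $-\infty$ to $+\infty$ form an open set. It is nonempty, as it contains $(\theta,0)$ for $\theta\notin K$. The points whose orbit comes from or tends to a saddle lie in a countable union of curves that are images of vertical half-lines. By Baire's theorem, some orbit goes from $a_-$ to $a_+$. A lift of this orbit goes from an end of a lift of $a_-$ to an end of a lift of $a_+$. These ends are strictly on opposite sides of a lift $\wt\gamma$ of $\gamma$, so the orbit crosses $V_C(\wt\gamma)$ for every $C$.
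\end{proof}

\end{document}
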